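\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\ep}{\varepsilon}
\newcommand{\bd}{\partial\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The $p$-Laplace equation with Hardy potential]{Fatou's theorem and the normalized boundary trace for the $p$-Laplace equation with Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of $-\Delta_pu-\mu\delta^{-p}u^{p-1}+\kappa u^q=0$ in a bounded $C^2$ domain, where $\delta$ is the distance to the boundary and $\mu<(1-1/p)^p$. For $p=2$ the moderate solutions are described by the normalized boundary trace of Marcus and Nguyen. For $p\ne2$ and $\mu=0$, Wolff's examples show that even bounded solutions may have no boundary values. We prove that every non-zero Hardy potential removes this obstruction: if $\delta^\alpha$ is the natural boundary rate and $u/\delta^\alpha$ is bounded, then it converges non-tangentially almost everywhere. In an explicit range of $\mu$ the same is true of all positive solutions, with infinite limits allowed. We solve the boundary value problem with measurable data and, for $p>3/2$ and $\mu>0$, classify the solutions comparable to $\delta^\alpha$ by their traces. Finally we show, in the half-space, that a local and stable trace with values in measures exists only when $p=2$.
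\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded $C^2$ domain and let $\delta(x)=\dist(x,\bd)$. The subject of this paper is the boundary behavior of positive solutions of
\begin{equation}\label{E}
-\Delta_pu-\frac{\mu}{\delta^p}u^{p-1}+\kappa u^q=0\quad\text{in }\Omega,
\end{equation}
where $p>1$, $\gamma:=q-p+1>0$ and $\kappa\in\{0,1\}$. Solutions are weak solutions in $W^{1,p}_{loc}(\Omega)\cap C(\Omega)$. A positive solution is \emph{moderate} if it lies below a solution of the equation with $\kappa=0$.

Put $c_p=(1-1/p)^p$. The Hardy constant
$$C_H(\Omega)=\inf_{W_0^{1,p}(\Omega)}\frac{\int_\Omega|\nabla u|^pdx}{\int_\Omega|u/\delta|^pdx}$$
belongs to $(0,c_p]$ and equals $c_p$ for convex domains \cite{MMP}. For $\mu<c_p$ let $\alpha$ be the unique number such that
\begin{equation}\label{alpha}
m(\alpha)=\mu,\quad \alpha<1-\frac1p,\qquad\text{where } m(z):=(p-1)|z|^{p-2}z(1-z).
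\end{equation}
Thus $\alpha$ has the sign of $\mu$, and $x_N^\alpha$ solves the equation with $\kappa=0$ in the half-space. We always assume that $\mu<c_p$ and $p+\alpha\gamma>0$. The second condition is a restriction only if $\mu<0$ and $\kappa=1$.

When $p=2$ and $\mu=0$, the positive solutions of \eqref{E} are classified by a boundary trace built from measures; see \cite{GmV,MV,Dy,Ma} and the references there. For $p=2$ and $0<\mu<C_H(\Omega)$, Marcus and Nguyen \cite{MN} showed that the trace has to be normalized by $\delta^\alpha$. Using this trace they proved uniqueness and monotonicity for the boundary value problem and, for subcritical $q$, existence and weak stability for arbitrary finite measures. Further results were obtained in \cite{GkV,MM}. All of this rests on the Martin representation of positive solutions of the linear equation.

When $p\ne2$ there is no such representation, and the known results on boundary values are largely negative. Wolff \cite{Wo} (for $p>2$) and Lewis \cite{Le} (for $p<2$) constructed bounded $p$-harmonic functions in the half-plane that have normal limits almost nowhere. Akman, Lewis and Vogel \cite{ALV} did the same in the disc. Limits are only guaranteed on a set of positive Hausdorff dimension \cite{MW,FGMS}, and a finite union of sets of $p$-harmonic measure zero may be the whole boundary \cite{LMW}. The existing positive theory mainly concerns solutions that vanish on the boundary or have an isolated singularity there; see \cite{LN,BBV,PV} for $\mu=0$ and \cite{MS,LP} for Hardy potentials.

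One might expect the addition of a singular potential to make matters worse. We show that the opposite is true.

For $\beta>0$ let $\Omega_\beta$, $D_\beta$ and $\Sigma_\beta$ be the subsets of $\Omega$ where $\delta<\beta$, $\delta>\beta$ and $\delta=\beta$ respectively. Let $\pi(x)$ be the boundary point nearest to $x$. On $\bd$, `a.e.' always refers to surface measure.

\begin{definition}
For $y\in\bd$ we denote by $u^*(y)\in[0,\infty]$ the non-tangential limit of $u/\delta^\alpha$ at $y$, if it exists. A function $f\in L^1(\bd)$ is the \emph{normalized boundary trace} of $u$ if
$$\lim_{\beta\to0}\frac1{\beta^\alpha}\int_{\Sigma_\beta}|u-\beta^\alpha f\circ\pi|\,dS=0.$$
\end{definition}

This is the counterpart, for data given by functions, of the definition in \cite{MN}. We also need the constants
\begin{equation}\label{mup}
\theta_p:=\sup_{t\in\R,\ t\ne1}\frac{|t|^p-1-p(t-1)}{p\,(|t|^{p-2}t-1)(t-1)},\qquad
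\mu_p:=m\Big(1-\frac1{p\theta_p}\Big).
\end{equation}
One has $1/p\le\theta_p<1$ (see Section \ref{S:flux}), so that $0\le\mu_p<c_p$. The constant $\mu_p$ is continuous in $p$ and $\mu_2=0$.

\begin{thmA}
Let $p>1$ and $\mu\ne0$, and let $u$ be a positive solution of \eqref{E}.

\smallskip\noindent{\rm(i)} For a.e.\ $y\in\bd$, either $u^*(y)$ exists, or $u/\delta^\alpha$ has lower limit $0$ and upper limit $\infty$ along the normal at $y$.

\smallskip\noindent{\rm(ii)} If $u\le C\delta^\alpha$, then $u^*$ exists a.e.\ and is the normalized boundary trace of $u$.

\smallskip\noindent{\rm(iii)} If $\mu>\mu_p$, then $u^*$ exists a.e.\ without any growth assumption. It is finite a.e.\ if $u$ is moderate.
\end{thmA}

\noindent\emph{Remark.} Let $\Omega$ be the disc, $p\ne2$ and $\kappa=0$. By Theorem A and \cite{ALV}, statement (ii) holds \emph{if and only if} $\mu\ne0$.

\medskip
Denote by $\mathcal B$ the set of positive solutions of \eqref{E} for which $\log(u/\delta^\alpha)$ is bounded. The next result takes the place of the representation theorem in this class.

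\begin{thmB}
Let $0<\mu<c_p$. If $\kappa=0$, assume also that $\mu<C_H(\Omega)$.

\smallskip\noindent{\sc i. Existence.} If $\log f\in L^\infty(\bd)$, there exists $u\in\mathcal B$ with $u^*=f$ a.e.

\smallskip\noindent{\sc ii. Uniqueness and monotonicity.} Let $p>3/2$. If $u,v\in\mathcal B$ and $u^*\le v^*$ a.e., then $u\le v$. Hence $u\mapsto\log u^*$ is an order isomorphism of $\mathcal B$ onto $L^\infty(\bd)$.

\smallskip\noindent{\sc iii. Stability.} Let $p>3/2$ and $u_n,u\in\mathcal B$. If $\{\log u_n^*\}$ is bounded in $L^\infty(\bd)$ and $u_n^*\to u^*$ a.e., then $u_n\to u$ locally uniformly.
\end{thmB}

In the range of Theorem A(iii), the data may be unbounded and may vanish on part of the boundary.

\begin{thmC}
Let $p>1$, $\mu_p<\mu<c_p$ and $\kappa=1$. There is a number $r_+=r_+(p,\mu)<(p-1)/\alpha$, equal to $1$ when $p=2$, with the following property. If $r>\max\{1,r_+\}$, every non-zero function $0\le f\in L^r(\bd)$ is the normalized boundary trace of a positive solution of \eqref{E}.
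\end{thmC}

It is natural to ask whether some other normalization leads to a theory with measure data, stable under weak convergence as in \cite{MN}. The answer is negative, already in the model case. Let $\mathcal C$ be the set of positive solutions of \eqref{E} in $\R^N_+$, with $\kappa=0$, for which $\log(u/x_N^\alpha)$ is bounded and continuous up to the boundary.

\begin{thmD}
Let $p\ne2$ and $0<\mu<c_p$. Let $T$ be any map from $\mathcal C$ to the Radon measures on $\partial\R^N_+$ with the following properties.

\smallskip\noindent{\sc Locality.} If $u^*=v^*$ in an open set, then $Tu=Tv$ in that set.

\smallskip\noindent{\sc Continuity.} If $u_n\to u$ locally uniformly in $\R^N_+$ and $\log(u_n/x_N^\alpha)$ is uniformly bounded, then $Tu_n\to Tu$ in the sense of distributions.

\smallskip\noindent Then $T(c\,x_N^\alpha)$ does not depend on $c>0$. In particular $T$ is not injective.
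\end{thmD}

For $p=2$ the map $Tu=u^*dS$ has both properties and is injective.

We do not know whether the restrictions $\mu>\mu_p$ and $p>3/2$ are optimal, and we do not classify the solutions that are singular on null sets.

The main ingredient is an identity for $w=\log(u/\delta^\alpha)$, proved in Section 2. When $\mu\ne0$ the gradient of $\delta^\alpha$ does not vanish. As a result, the nonlinear part of the equation for $w$ is a bounded multiple of its energy density, and can be absorbed by an exponential substitution. For $p\ne2$ the bound blows up as $\mu\to0$. Section 3 contains the proofs of the theorems.

Several ideas come from earlier work. Non-degeneracy of the gradient is central to the boundary Harnack theory of Lewis and Nystr\"om \cite{LN}. We localize with sawtooth regions as in \cite{Ca}, and pass from a weak trace to a pointwise one by a blow-up similar to that of Vasseur \cite{Va}. The integrability of $1/|\nabla u|$ and comparison on sets of small measure follow Damascelli and Sciunzi \cite{DS}. The use of rapidly oscillating periodic data in Theorem D goes back to Wolff \cite{Wo}.

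\section{The normalized equation}

From now on $\mu\ne0$. Fix a small $\beta_0\in(0,1)$ such that $\delta\in C^2$ and $\pi\in C^1$ in $\overline\Omega_{2\beta_0}$. Put
$$\e=\nabla\delta,\qquad A(\xi)=|\xi|^{p-2}\xi,\qquad \psi_\beta=\min\{1,(\delta/\beta-1)_+\}.$$
A \emph{Whitney ball} is a ball $B=B_{\delta(x)/10}(x)$, and $kB$ is its concentric dilate. We write $f\sim g$ if $f/g$ lies between two positive constants.

\subsection{Some local results}
We use three known estimates.

\smallskip\noindent(a) If $v\ge0$ and $-\Delta_pv+\frac12v^q\le0$ in $B_\rho(x)$, then $v(x)\le C\rho^{-p/\gamma}$ \cite{Vz}.

\smallskip\noindent(b) If $u>0$ and $-\Delta_pu=Vu^{p-1}$ in $B_1$ with $|V|\le C_0$, then in each smaller concentric ball $u\sim u(0)$ and $\|u\|_{C^{1,\vartheta}}\le Cu(0)$, for some $\vartheta>0$ \cite{Se,DB,To}.

\smallskip\noindent(c) If $-\Delta_pu=h\in L^2(B_4)$, then by \cite[Theorem 2.1]{CM}
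$$\|A(\nabla u)\|_{W^{1,2}(B_2)}\le C\big(\|h\|_{L^2(B_4)}+\|A(\nabla u)\|_{L^1(B_4)}\big).$$

\begin{lemma}\label{local}
Every positive solution of \eqref{E} satisfies $\kappa u^\gamma\le C\delta^{-p}$ and $\delta|\nabla u|\le Cu$. If $B$ is a Whitney ball, rescaled to unit size, then $\delta\nabla u/u$ is bounded in $C^\vartheta(4B)$. The bounds are independent of $u$ and $B$.
\end{lemma}

\begin{proof}
If $\kappa=1$, apply (a) to $(u-k)_+$ in $B_{\delta(x)/2}(x)$, where $k^\gamma=2^{p+1}|\mu|\delta(x)^{-p}$. This gives the first bound. The others follow from (b) by scaling.
\end{proof}

In particular, a sequence of positive solutions that is bounded at one point has a subsequence converging in $C^1_{loc}$, either to a positive solution or to zero.

\begin{lemma}\label{comp}
Let $u$ be a positive subsolution and $v$ a positive supersolution of \eqref{E} in an open set $O\subset\Omega$. If $\limsup_{x\to\partial O}u/v\le1$, then $u\le v$.
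\end{lemma}

\begin{proof}
This is the argument of \cite{DiS}. For $\lambda>1$ the function $\tilde v=\lambda v$ is a supersolution, and $(u^p-\tilde v^p)_+$ has compact support in $O$. Test the two inequalities with $(u^p-\tilde v^p)_+u^{1-p}$ and $(u^p-\tilde v^p)_+\tilde v^{1-p}$, and subtract. The Hardy terms cancel and the absorption term has the favorable sign. By Picone's identity \cite{AH}, $\nabla(u/\tilde v)=0$ a.e.\ in $\{u>\tilde v\}$. Hence this set is empty.
\end{proof}

The next lemma is a version of an estimate in \cite{DS}. We include a proof because we need uniform constants.

\begin{lemma}\label{weight}
Let $p>3/2$, $u\in C^1(B_4)$ and $-\Delta_pu=h$, where $h\ge1/C_0$ and $|\nabla u|+h+|\nabla h|\le C_0$. Then
$$\int_{B_1}|\nabla u|^{-|p-2|}dx\le C(N,p,C_0).$$
\end{lemma}

\begin{proof}
By (c), $A(\nabla u)$ is bounded in $W^{1,2}(B_2)$. Its divergence vanishes a.e.\ on its zero set, so $\nabla u\ne0$ a.e.\ in $B_2$. Where $\nabla u\ne0$ we have $u\in C^2$. Differentiate the equation in $x_i$ and test with $\eta S(u_{x_i})$. Here $\eta\in C_c^\infty(B_2)$ is non-negative and equals $1$ in $B_1$, and $S$ is odd with $S(s)=\min\{(s-\ep)_+,t\}$ for $s\ge0$. Letting $\ep\to0$ and summing over $i$ we obtain
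$$\int_{B_1\cap\{|\nabla u|<t\}}|\nabla u|^{p-2}|D^2u|^2dx\le Ct .$$
Since $h\le C|\nabla u|^{p-2}|D^2u|$, the integral of $|\nabla u|^{2-p}$ over the same set is at most $Ct$. This proves the lemma for $p\ge2$. For $p<2$ it shows that the integral of $|\nabla u|^{p-2}$ over $B_1\cap\{t/2\le|\nabla u|<t\}$ is at most $Ct^{2p-3}$, and we sum over dyadic $t$.
\end{proof}

\subsection{The flux identity}\label{S:flux}
Let $u$ be a positive solution and put $\sigma=p-1-p\alpha>0$. In $\Omega_{2\beta_0}$ define
$$U=\frac u{\delta^\alpha},\qquad w=\log U,\qquad \xi=\frac{\delta\nabla u}{\alpha u},\qquad \zeta=\xi-\e=\frac{\delta\nabla w}\alpha,$$
$$H=(A(\xi)-\e)\cdot\zeta,\qquad G=\frac{|\xi|^p-1}p-\e\cdot\zeta .$$

Consider $G$ and $H$ as functions of $\xi\in\R^N$. By the strict convexity of $|\xi|^p$, $0<G<H$ for $\xi\ne\e$. The quotient $G/H$ tends to $1/2$ as $\xi\to\e$, and we give it this value at $\e$. It tends to $1/p$ at infinity. Therefore it stays in a compact subset of $(0,1)$. For fixed $|\xi|$, both $G$ and $H$ are affine in $\xi\cdot\e$. So the extreme values of $G/H$ can be computed on the line $\xi=t\e$, and $\sup G/H=\theta_p$.

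Now set
\begin{equation}\label{XER}
X=\frac{\alpha\,(A(\xi)-\e)}{(p-1)\sigma},\quad
E=X\cdot\nabla w=\frac{\alpha^2H}{(p-1)\sigma\delta},\quad
R=\frac{p-1}\alpha\Big(1-p(1-\alpha)\frac GH\Big).
\end{equation}
Let $r_-$ and $r_+$ be the infimum and supremum of $R$ over $\xi\in\R^N$. They are finite, and equal to $1$ if $p=2$. For $\mu>0$,
\begin{equation}\label{rpm}
r_+<(p-1)/\alpha,\qquad\text{and}\qquad r_->0\iff\mu>\mu_p .
\end{equation}
By Lemma \ref{local}, $|\zeta|\le C$. Since $A$ is smooth near $\e$ and $DA(\e)$ is positive definite,
\begin{equation}\label{size}
E\sim\delta|\nabla w|^2\sim|\zeta|^2/\delta,\qquad |X|\le C\delta|\nabla w|\le C .
\end{equation}

\begin{proposition}\label{flux}
In $\Omega_{2\beta_0}$,
\begin{equation}\label{divX}
\dv X=\e\cdot\nabla w-RE+\Theta,\qquad
\Theta:=\frac{\kappa|\alpha|^{2-p}\delta^{p-1}u^\gamma-\alpha\Delta\delta}{(p-1)\sigma}.
\end{equation}
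If $F\in C^2(\R)$ and $J_F:=F(w)\e-F'(w)X$, then
\begin{equation}\label{divJ}
\dv J_F=\big(RF'(w)-F''(w)\big)E+F(w)\Delta\delta-F'(w)\Theta .
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{E} is equivalent to
\begin{equation}\label{logu}
\dv A(\nabla\log u)=-(p-1)|\nabla\log u|^p-\mu\delta^{-p}+\kappa u^\gamma .
\end{equation}
Substituting $\nabla\log u=\alpha\xi/\delta$ and $\mu=m(\alpha)$ we find
$$\delta\dv A(\xi)=(p-1)\big[A(\xi)\cdot\e-1-\alpha(|\xi|^p-1)\big]+\frac{\kappa\delta^pu^\gamma}{|\alpha|^{p-2}\alpha}.$$
By the definitions of $G$ and $H$,
$$|\xi|^p-1=pG+p\,\e\cdot\zeta,\qquad A(\xi)\cdot\e-1=pG+(p-1)\e\cdot\zeta-H .$$
Hence the bracket equals $\sigma\,\e\cdot\zeta-H+p(1-\alpha)G$. This gives \eqref{divX}, and \eqref{divJ} follows by the product rule.
\end{proof}

\subsection{Boundary limits}

\begin{definition}
A function $F\in C^2(\R)$ with $F'>0$ is \emph{admissible} on a closed interval $I$ if $F$, $F''/F'$ and $(1+e^{\gamma s})F'(s)$ are bounded on $I$, and either
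$$\inf_IF''/F'>r_+\ \text{ (\emph{upper type})}\qquad\text{or}\qquad\sup_IF''/F'<r_-\ \text{ (\emph{lower type}).}$$
\end{definition}

We shall use three examples.

\smallskip\noindent(F1) For $r>\max\{0,r_+\}$, $e^{rs}$ is of upper type on $(-\infty,k]$.

\smallskip\noindent(F2) For $r>\max\{\gamma,-r_-\}$, $-e^{-rs}$ is of lower type on $[-k,\infty)$.

\smallskip\noindent(F3) For $0<r<r_-$, $\int_{-\infty}^s(e^{-rt}+e^{\gamma t})^{-1}dt$ is of lower type on $\R$.

\smallskip
If $F$ is admissible on $I$ then, at points where $w\in I$,
\begin{equation}\label{adm}
|J_F|\le C,\qquad \dv J_F=\pm\,b\,F'(w)E+O(1+\delta^{p-1+\alpha\gamma}),\qquad b\sim1 .
\end{equation}
The sign is $+$ for the lower type and $-$ for the upper type. The error term is integrable.

\begin{proposition}\label{limit}
Let $K\subset\bd$ be compact and put $S=\{x\in\Omega_{\beta_0}:\dist(x,K)<3\delta(x)\}$. Suppose that $F$ is admissible on an interval containing $w(S)$. Then $u^*$ exists a.e.\ on $K$.

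If $K=\bd$, then $F'(w)E$ and $\dv J_F$ belong to $L^1(\Omega_{\beta_0})$, and
\begin{equation}\label{green}
\int_{\bd}F(\log u^*)\varphi\,dS=-\int_\Omega\big(J_F\cdot\nabla\varphi+\varphi\dv J_F\big)dx
\end{equation}
for every Lipschitz function $\varphi$ vanishing in $D_{\beta_0/2}$. Here $F(\pm\infty)$ are understood as limits.
\end{proposition}

\begin{proof}
Let
$$\chi=\min\{1,(3-\dist(\cdot,K)/\delta)_+\}\,\min\{1,(2-2\delta/\beta_0)_+\}.$$
The gradient of the first factor is $O(1/\delta)$. At the point $y+t\e(y)$, $y\in\bd$, it vanishes unless $t\le\dist(y,K)\le4t$. Hence $\nabla\chi\in L^1(\Omega)$. Testing \eqref{adm} with $\chi\psi_\beta$ and letting $\beta\to0$, we find that $\chi F'(w)E\in L^1(\Omega)$. Consequently $Z:=\chi J_F$ is bounded and $\dv Z\in L^1(\Omega)$.

Let $h\in L^\infty(\bd)$ be a weak$^*$ limit point, as $\beta\to0$, of the functions $\beta^{-1}\int_\beta^{2\beta}(Z\cdot\e)(y+t\e(y))\,dt$. Using $\varphi\psi_\beta$ as a test function we obtain
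\begin{equation}\label{weaktr}
\int_{\bd}h\varphi\,dS=-\int_\Omega(Z\cdot\nabla\varphi+\varphi\dv Z)\,dx
\end{equation}
for all Lipschitz $\varphi$. Almost every $y\in K$ is a density point of $K$ and a Lebesgue point of $h$. By \cite[Section 2.4.3]{EG}, almost every $y$ also satisfies
\begin{equation}\label{dens}
\lim_{\rho\to0}\rho^{1-N}\int_{\Omega\cap B_\rho(y)}\big(|\dv Z|+\chi F'(w)E\big)dx=0 .
\end{equation}

Fix such a point $y$. Let $\Pi=\{z:z\cdot\e(y)>0\}$ and $W_\rho(z)=F(w(y+\rho z))$. Since $y$ is a density point, $\chi(y+\rho z)=1$ on any given compact subset of $\Pi$ when $\rho$ is small. On such a set the functions $W_\rho$ are uniformly bounded and uniformly Lipschitz. By \eqref{size} and \eqref{dens}, both $\nabla W_\rho$ and $(F'(w)X)(y+\rho\,\cdot)$ tend to zero in $L^2_{loc}(\Pi)$.

Thus every sequence $\rho\to0$ has a subsequence along which $W_\rho$ tends to a constant $\ell$, locally uniformly in $\Pi$. Along it, $Z(y+\rho\,\cdot)\to\ell\,\e(y)$ boundedly and locally in measure. In \eqref{weaktr} take $\varphi(x)=\rho^{1-N}\varphi_0((x-y)/\rho)$ with $\varphi_0\in C_c^\infty(\R^N)$. In the limit,
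$$h(y)\int_{\partial\Pi}\varphi_0\,dS=-\ell\int_\Pi\e(y)\cdot\nabla\varphi_0\,dz=\ell\int_{\partial\Pi}\varphi_0\,dS.$$
So $\ell=h(y)$ for every subsequence, which means that $F(w)\to h(y)$ non-tangentially. As $F$ is strictly increasing, $u^*(y)$ exists and $h(y)=F(\log u^*(y))$. If $K=\bd$, then $\chi=1$ in $\Omega_{\beta_0/2}$ and \eqref{weaktr} gives \eqref{green}.
\end{proof}

\begin{corollary}\label{semi}
Let $u_n,u$ be positive solutions such that $u_n\to u$ locally uniformly and $u_n^*\to f$ a.e. Suppose that $F$ is admissible on an interval containing all the sets $w_n(\Omega_{\beta_0})$. Then $u^*\le f$ a.e.\ if $F$ is of upper type, and $u^*\ge f$ a.e.\ if $F$ is of lower type.
\end{corollary}

\begin{proof}
Write \eqref{green} for $u_n$, with $\varphi\ge0$. The fields $J_{F,n}$ converge boundedly and, by \eqref{divJ}, their divergences converge pointwise. If $F$ is of upper type, the functions $-\dv J_{F,n}$ have a common integrable minorant. Fatou's lemma then gives $\int F(\log f)\varphi\,dS\ge\int F(\log u^*)\varphi\,dS$. For the lower type the inequality is reversed.
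\end{proof}

\subsection{Barriers and smooth data}
For a positive function $W$ put
$$\mathcal R[W]=\delta^pW^{1-p}\Delta_pW+\mu .$$
Then $W$ is a supersolution if $\mathcal R[W]\le0$, and a subsolution if $\mathcal R[W]\ge\kappa\delta^pW^\gamma$.

\begin{proposition}\label{smooth}
Under the assumptions of Theorem B, for every $g\in C^2(\overline\Omega)$ there exists $u\in\mathcal B$ such that $u/\delta^\alpha\to e^g$ uniformly at $\bd$.
\end{proposition}

\begin{proof}
Put $z_-=\alpha/2$ and fix $z_+\in(1-1/p,1)$ with $m(z_+)>\mu$. For $\rho\in(0,1]$ and small $\tau,\beta_1>0$ define, in $\Omega_{\beta_1}$,
\begin{align*}
W^\pm_\rho&=e^g\delta^\alpha\big(1+(\delta/\rho)^\tau\big)^{(z_\pm-\alpha)/\tau},\\
W_0&=\exp\Big(-\alpha\int_\delta^{\beta_1}\big(1-(t/\beta_1)^\tau\big)^{1/(p-1)}\frac{dt}t\Big).
\end{align*}
Each of these functions has the form $\exp(g+\omega(\delta))$, with $g$ replaced by $0$ in the case of $W_0$. Put $z=\delta\omega'(\delta)$. For $W_\rho^\pm$, $z$ lies between $\alpha$ and $z_\pm$, and so is bounded away from zero. In all three cases a direct computation gives
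$$\mathcal R[W]=\delta\,(z^{p-1})'+\mu-m(z)+O(\delta),$$
$$|\delta\,(z^{p-1})'|\le C\tau|z^{p-1}-\alpha^{p-1}|,\qquad |z^{p-1}-\alpha^{p-1}|\ge c\,\delta^\tau,$$
with constants independent of $\rho,\tau,\beta_1$. Since $m$ is a concave function of $z^{p-1}$,
$$\frac{m(z)-\mu}{z^{p-1}-\alpha^{p-1}}\ge\frac{m(z_+)-\mu}{z_+^{p-1}-\alpha^{p-1}}>0\qquad(0\le z\le z_+,\ z\neq\alpha).$$
Choose first $\tau$ and then $\beta_1$ small. Then $\mathcal R[W]$ has the sign of $\alpha-z$ and $|\mathcal R[W]|\ge c\delta^\tau$. Therefore $W^+_\rho$ is a supersolution and $W^-_\rho$ is a subsolution in $\Omega_{\beta_1}$, for every $\rho$. Extend $W_0$ by $1$ to $D_{\beta_1}$, where $\mathcal R[W_0]=\mu>0$. Then $W_0\in C^1(\Omega)$, $W_0\sim\delta^\alpha$, and $\ep W_0$ is a subsolution in $\Omega$ for small $\ep$.

For $\beta<\beta_1/4$ let $u_\beta$ be the positive solution in $D_\beta$ with $u_\beta=e^g\beta^\alpha$ on $\Sigma_\beta$. It is obtained by minimizing the energy, which is coercive because either $\kappa=1$ or $\mu<C_H(\Omega)$. By Lemma \ref{comp}, $u_\beta\ge\ep W_0$ with $\ep$ independent of $\beta$.

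We claim that $s_\beta:=\max_{\Sigma_{\beta_1}}u_\beta$ stays bounded as $\beta\to0$. If $\kappa=1$ this follows from (a). Let $\kappa=0$. Comparison with $W_\rho^+$, where $\rho^{\alpha-z_+}=C(1+s_\beta)$, yields
$$u_\beta\le C(\delta^\alpha+s_\beta\delta^{z_+})\quad\text{in }D_\beta\cap\Omega_{\beta_1}.$$
If $s_\beta\to\infty$ along a sequence, then a subsequence of $u_\beta/s_\beta$ converges to a positive solution $h\le C\delta^{z_+}$. By Lemma \ref{local}, $|\nabla h|\le Ch/\delta\in L^p(\Omega)$. So $h\in W_0^{1,p}(\Omega)$ and $\int|\nabla h|^p=\mu\int(h/\delta)^p$, which contradicts $\mu<C_H(\Omega)$.

It follows that, for one small $\rho$ and all small $\beta$, $W_\rho^-\le u_\beta\le W_\rho^+$ on $\Sigma_\beta\cup\Sigma_{\beta_1}$. By Lemma \ref{comp} the same holds between these surfaces. Any limit point of $\{u_\beta\}$ has the required properties.
\end{proof}

\section{The boundary value problem}

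\noindent{\bf Proof of Theorem A.}
Let $K_k$ be the compact set of points $y\in\bd$ such that $w(y+t\e(y))\le k$ for $0<t<\beta_0$. Since $|\nabla w|\le C/\delta$, we have $w\le k+C$ in the corresponding region $S$. By Proposition \ref{limit} and (F1), $u^*$ exists a.e.\ on $K_k$. The sets where $w\ge-k$ along the normal are treated in the same way, using (F2). This proves (i). Assertion (ii) follows by dominated convergence.

If $\mu>\mu_p$ then $r_->0$, by \eqref{rpm}. Proposition \ref{limit} with (F3) and $K=\bd$ shows that $u^*$ exists a.e. To prove finiteness it is enough to consider $\kappa=0$. Take $F(s)=e^{rs}$, with $0<r<r_-$ so small that $r|X|\le1/2$. Then $J_F\cdot\e\ge U^r/2$ and $\dv J_F\ge-CU^r$. Thus $I(\beta)=\int_{\Sigma_\beta}J_F\cdot\e\,dS$ satisfies $I'\ge-CI$, and is bounded as $\beta\to0$. By Fatou's lemma, $(u^*)^r\in L^1(\bd)$. \qed

\bigskip
\noindent{\bf Proof of Theorem B.}

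\noindent\emph{Existence.} Choose $g_n\in C^2(\overline\Omega)$ such that $|g_n|\le k$ and $g_n\to\log f$ a.e.\ on $\bd$. Let $u_n$ be given by Proposition \ref{smooth}. By Lemma \ref{comp}, $u_n$ lies between the solutions with data $e^{-k}$ and $e^k$. A subsequence converges to some $u\in\mathcal B$. Corollary \ref{semi}, applied with (F1) and with (F2), gives $u^*=f$.

\medskip
\noindent\emph{Uniqueness and monotonicity.} Put $L=\limsup_{\delta\to0}\log(u/v)$. By Lemma \ref{comp} it suffices to prove that $L\le0$. Suppose that $L>0$. Then $e^Lv$ is a supersolution, so $u\le e^Lv$. Hence
$$d:=L+\log(v/u)\ge0,\qquad\liminf_{\delta\to0}d=0,$$
and $d$ has non-tangential limits $\ge L$ a.e. We first show that $\{d<\ep\}$ has small density in every Whitney ball near $\bd$. We then show that $d$ cannot approach zero on such a thin set.

Put
$$s=|\xi_u|+|\xi_v|,\qquad a=s^{p-2},\qquad k=|\zeta_u|+|\zeta_v|,\qquad Y=X_v-X_u .$$
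The functions $s$ and $k$ are bounded, and $\delta\nabla d=\alpha(\xi_v-\xi_u)$. The standard inequalities for $A$ give
\begin{equation}\label{Y}
Y\cdot\nabla d\ge c\,a\delta|\nabla d|^2,\qquad|Y|\le Ca\delta|\nabla d| .
\end{equation}
In what follows, Whitney balls are centered in $\Omega_{2\beta_1}$ for a small fixed $\beta_1$. Constants may depend on $u,v$ and $\beta_1$, but not on $\ep$.

\smallskip
\emph{Step 1: estimates for $a$ and $k$.} Near the boundary $\mu-\kappa\delta^pu^\gamma\ge\mu/2$. So Lemma \ref{weight} applies to $u$ in each rescaled Whitney ball $B$. Since $a+a^{-1}\le C|\xi_u|^{-|p-2|}$,
\begin{equation}\label{A2}
\int_B(a+a^{-1})\,dx\le C|B|.
\end{equation}
Next, for $y\in\bd$ and small $\rho$,
\begin{equation}\label{carl}
\int_{\Omega\cap B_\rho(y)}k^2(a+a^{-1})\frac{dx}\delta\le C\rho^{N-1}.
\end{equation}
Indeed, apply \eqref{green} to $u$ and to $v$, with (F1) and a cut-off function for $B_\rho(y)$. By \eqref{size} and \eqref{adm} we obtain \eqref{carl} without the factor $a+a^{-1}$. If $k\le1/2$ in a Whitney ball $B$, then $a\sim1$ there. Otherwise, by Lemma \ref{local}, $k\ge1/4$ on a fixed proportion of $2B$, and we use \eqref{A2}. In both cases $\int_Bk^2(a+a^{-1})\le C\int_{2B}k^2$. Summing over a cover with bounded overlap proves \eqref{carl}.

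\smallskip
\emph{Step 2: for small $\ep$ and every Whitney ball $B$,}
\begin{equation}\label{thin}
|2B\cap\{d<\ep\}|\le\frac{C|B|}{\log(1/\ep)} .
\end{equation}
We have $RE=\alpha\mathcal N(\xi)/(\sigma\delta)$, where
$$\mathcal N(\xi)=H-p(1-\alpha)G=\sigma\,\e\cdot\zeta-A(\xi)\cdot\e+1+\alpha(|\xi|^p-1).$$
The function $\mathcal N$ is smooth near $\e$ and $\nabla\mathcal N(\e)=0$. Considering separately the cases $k\le1/2$ and $k>1/2$, we get
$$|\mathcal N(\xi_v)-\mathcal N(\xi_u)|\le Ck(1+a)|\xi_v-\xi_u|.$$
In the set $\{d<L\}$ we have $v<u$, so $\Theta_v\le\Theta_u$. Therefore, by \eqref{divX},
\begin{equation}\label{divY}
\dv Y\le\e\cdot\nabla d+Ck(1+a)|\nabla d|\quad\text{in }\{d<L\}\cap\Omega_{\beta_0}.
\end{equation}
For $t\ge0$ put
$$h(t)=\Big(\frac1{t+\ep}-\frac1{L/2+\ep}\Big)_+,\qquad\Lambda(t)=\int_t^\infty h .$$
Then $-h'\ge h^2$. Test \eqref{divY} with $\eta^2h(d)$, where $\eta$ is Lipschitz with compact support near $\bd$. By \eqref{Y} and Young's inequality,
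\begin{equation}\label{logest}
-\int\Lambda(d)\dv(\eta^2\e)\,dx\le C\int a\delta|\nabla\eta|^2dx+C\int\eta^2k^2(a+a^{-1})\frac{dx}\delta .
\end{equation}

Let $x_0$ be the center of $B$, $y=\pi(x_0)$ and $\rho=4\delta(x_0)$. Let $\eta_0$ be a cut-off function equal to $1$ in $B_\rho(y)$ and supported in $B_{2\rho}(y)$. Take
$$\eta=\eta_1\psi_\beta,\qquad\eta_1=(\eta_0\circ\pi)(1-\delta/\rho)_+ .$$
By \eqref{A2} and \eqref{carl}, the right side of \eqref{logest} is at most $C\rho^{N-1}$, uniformly in $\beta$ and $\ep$. For fixed $\ep$ the function $\Lambda(d)$ is bounded and tends to zero along almost every normal. Hence $\int\Lambda(d)|\nabla\psi_\beta|\,dx\to0$ as $\beta\to0$. Moreover, since $\pi$ is constant along normals and $\rho|\Delta\delta|\le1$,
$$-\dv(\eta_1^2\e)\ge\rho^{-1}(\eta_0\circ\pi)^2(1-\delta/\rho)_+ .$$
We conclude that $\int_{2B}\Lambda(d)\,dx\le C\rho^N$. As $\Lambda(t)\ge\log\frac L{4\ep}-1$ for $t<\ep$, this implies \eqref{thin}.

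\smallskip
\emph{Step 3: a Poincar\'e inequality.} Let $\phi=(\ep-d)_+$. There is $\lambda(\ep)$, tending to zero with $\ep$, such that for every Whitney ball $B$,
\begin{equation}\label{poinc}
\int_B\phi^2dx\le\lambda(\ep)\int_{2B}\big(a\delta^2|\nabla\phi|^2+\phi^2\big)dx .
\end{equation}
Rescale so that $B=B_1$ and $u\sim1$. In a fixed ball, the Sobolev and H\"older inequalities give
\begin{equation}\label{sob}
\|\varphi\|_{L^2}^2\le C|\{\varphi\ne0\}|^{1/N}\|\varphi\|_{W^{1,2}}^2 .
\end{equation}
If $p\le2$ then $a\ge c$, and \eqref{poinc} follows from \eqref{sob} and \eqref{thin}.

Let $p>2$, so that $c|\nabla u|^{p-2}\le a\le C$. Let $\tilde\phi$ be the product of $\phi$ and a cut-off function for $B_1$ in $B_2$. Put $P=\int(a|\nabla\tilde\phi|^2+\tilde\phi^2)$. Testing $-\Delta_pu\ge c$ with $\tilde\phi^2$ we obtain
$$\int\tilde\phi^2\le C\Big(\int|\nabla u|^p\tilde\phi^2\Big)^{1/2}P^{1/2}.$$
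Given $t>0$, Lemma \ref{local} provides a cut-off function in $B_2$ that equals $1$ where $|\nabla u|\ge t$, vanishes where $|\nabla u|\le t/2$, and has gradient at most $C_t$. Applying \eqref{sob} to its product with $\tilde\phi$ gives
$$\int|\nabla u|^p\tilde\phi^2\le\big(t^p+C_t\,|\log\ep|^{-1/N}\big)P .$$
Choosing first $t$ and then $\ep$ small, we obtain \eqref{poinc}.

\smallskip
\emph{Step 4: the contradiction.} The field $\delta^{1-p}Y$ is a positive constant multiple of $A(\nabla\log v)-A(\nabla\log u)$. By \eqref{logu},
$$\dv(\delta^{1-p}Y)\le C\delta^{1-p}s^{p-1}|\nabla d|\quad\text{in }\{d<L\}\cap\Omega_{\beta_0}.$$
Let $\ep<L$ and test this with $\phi\omega^2$, where $\omega$ is Lipschitz with compact support in $\Omega_{\beta_0}$. Since $s^{2p-2}/a=s^p\le C$,
\begin{equation}\label{cacc}
\int\delta^{2-p}a|\nabla\phi|^2\omega^2dx\le C\int\delta^{-p}\phi^2\big(\omega^2+a\delta^2|\nabla\omega|^2\big)dx .
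\end{equation}
Fix $M$ with $2M\alpha>N+p$, and put
$$\omega_n=\min\{u^{-M},nu^M\},\qquad S_n=\int_{\Omega_{\beta_1}}\delta^{-p}\phi^2\omega_n^2\,dx<\infty .$$
Because $\omega_n$ is a function of $u$, we have $a\delta^2|\nabla\omega_n|^2\le Ca|\xi_u|^2\omega_n^2\le C\omega_n^2$. In \eqref{cacc} take $\omega=\omega_n\psi_\beta(1-\psi_{\beta_1})$. By \eqref{A2}, the term containing $\nabla\psi_\beta$ is $O(n^2\beta^{2M\alpha-p+1})$, and the contribution of the set $\{\delta>\beta_1\}$ is bounded independently of $n$. Letting $\beta\to0$,
$$\int_{\Omega_{\beta_1}}\delta^{2-p}a|\nabla\phi|^2\omega_n^2\,dx\le C(S_n+1).$$

On each ball $2B$ the weight $\delta^{-p}\omega_n^2$ is comparable to a constant, uniformly in $n$. Multiply \eqref{poinc} by this constant and sum over a cover of $\Omega_{\beta_1/2}$. The result is
$$S_n\le C+C\lambda(\ep)(S_n+1).$$
Fix $\ep$ such that $C\lambda(\ep)\le1/2$ and let $n\to\infty$. Then
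$$\int_{\Omega_{\beta_1}}\delta^{-p-2M\alpha}\phi^2dx<\infty .$$
On the other hand, there are points $x_j$ with $\delta(x_j)\to0$ and $d(x_j)<\ep/4$. Since $|\nabla d|\le C/\delta$, we have $\phi\ge\ep/2$ in a ball of radius $c\ep\delta(x_j)$ about $x_j$. The integral over this ball is at least $c_\ep\delta(x_j)^{N-p-2M\alpha}$, which tends to infinity. This contradiction shows that $L\le0$.

\medskip
\noindent\emph{Stability.} By monotonicity, $\{u_n\}$ lies between two fixed elements of $\mathcal B$. By Corollary \ref{semi}, every limit point has boundary values $u^*$. By uniqueness it equals $u$. \qed

\bigskip
\noindent{\bf Proof of Theorem C.}
Let $f_n=\min\{f,n\}+1/n$, and choose $u_n\in\mathcal B$ with $u_n^*=f_n$. By Lemma \ref{local} we may assume that $u_n\to u$ in $C^1_{loc}(\Omega)$.

First let $F$ be as in (F3). If $u\equiv0$, then $F(w_n)$ and $F'(w_n)$ tend to zero pointwise. Then \eqref{green}, \eqref{divJ} and dominated convergence give $\int_{\bd}F(\log f)\,dS\le0$, that is $f=0$. Hence $u>0$. By Theorem A, $u^*$ exists a.e., and by Corollary \ref{semi}, $u^*\ge f$.

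Now let $F(s)=e^{rs}$, and denote the corresponding fields by $J_n$ and $J$. The absorption term in \eqref{divJ} is non-positive, so
\begin{equation}\label{Jr}
|J_n|\le CU_n^r,\qquad\dv J_n\le-c\,U_n^rE_n+CU_n^r,
\end{equation}
with constants independent of $n$. Let $I(\beta)$, $M(\beta)$ and $Q(\beta)$ be the integrals over $\Sigma_\beta$ of $J_n\cdot\e$, $U_n^r$ and $U_n^rE_n$. By \eqref{green}, \eqref{Jr} and the bound $|X|^2\le C\delta E$,
\begin{equation}\label{IMQ}
I(\beta)+c\int_0^\beta Q\le\|f_n\|_r^r+C\int_0^\beta M,\qquad M(\beta)\le2I(\beta)+C\beta Q(\beta).
\end{equation}
All these integrals are finite because $u_n\in\mathcal B$. Integrating the second inequality and using the first,
$$\int_0^{\beta_1}M\le C\beta_1\Big(\|f_n\|_r^r+\int_0^{\beta_1}(M+Q)\Big).$$
Fix $\beta_1$ small and use the first inequality again, at $\beta=\beta_1$. We obtain
$$\int_0^{\beta_1}(M+Q)\le C\big(\|f_n\|_r^r+|I(\beta_1)|\big),$$
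and the right side is bounded, by Lemma \ref{local}. Now \eqref{IMQ} shows that $\beta^{-1}\int_\beta^{2\beta}M$ is bounded. By Harnack's inequality,
\begin{equation}\label{Hr}
\int_{\Sigma_\beta}U_n^r\,dS\le C\qquad\text{for all $n$ and all }\beta<\beta_0 .
\end{equation}

Consequently $U_n^r\to U^r$ and $J_n\to J$ in $L^1(\Omega_{\beta_0})$. Apply Fatou's lemma in \eqref{green}, using \eqref{Jr}. It follows that $\dv J$ and $U^rE$ are integrable and that, for $\varphi\ge0$,
\begin{align*}
\int_{\bd}f^r\varphi\,dS&\ge-\int_\Omega(J\cdot\nabla\varphi+\varphi\dv J)\,dx\\
&=\lim_{\beta\to0}\frac1\beta\int_{\beta<\delta<2\beta}\varphi\,U^r(1-rX\cdot\e)\,dx .
\end{align*}
By \eqref{Hr} and the Cauchy--Schwarz inequality, the term containing $X$ is at most $C(\int_{\Omega_{2\beta}}U^rE)^{1/2}$, which tends to zero. A second application of Fatou's lemma gives $f\ge u^*$.

Thus $u^*=f$ a.e. Since $r>1$, \eqref{Hr} and Vitali's theorem show that $f$ is the normalized boundary trace of $u$. \qed

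\bigskip
For the last theorem we use functions of $(x,y)=(x_1,x_N)$ that are $1$-periodic in $x$. Integrals are taken over $\mathbb T\times(0,\infty)$, $\mathbb T=\R/\mathbb Z$, unless indicated otherwise. Fix $0<\tau<\min\{1,\sigma\}$. If $w\in C^2$ and $y|\nabla w|$ is small, then
\begin{equation}\label{lin}
\begin{aligned}
\mathcal R[y^\alpha e^w]&=(p-1)\alpha^{p-2}\mathcal Lw+O\big(y^2|\nabla w|^2+y^3|\nabla w||D^2w|\big),\\
\mathcal Lw&:=y^2\Big(\frac{w_{xx}}{p-1}+w_{yy}\Big)+(1-\sigma)yw_y .
\end{aligned}
\end{equation}
For $g\in C^\infty(\mathbb T)$, the unique bounded periodic solution of $\mathcal L\Phi=0$ with boundary values $g$ is $\Phi=P(\cdot,y)*g$. Here (compare \cite{CS})
$$P(x,y)=c\,y^\sigma\big((p-1)x^2+y^2\big)^{-(1+\sigma)/2}.$$
It satisfies $y|\nabla\Phi|\le C\min\{y^\tau,1/y\}$. Define the cubic form
$$\mathcal Q(g)=\int y^2\big((p-1)\Phi_y^3+3\Phi_y\Phi_x^2\big)\,dx\,dy .$$
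The next lemma says that $\mathcal Q$ detects the distance between two disjoint bumps.

\begin{lemma}\label{cubic}
There exist $g_1,g_2\in C^\infty(\mathbb T)$ and $h_1<h_2$ such that $g_1$ and $g_2(\cdot-h)$ have disjoint supports for all $h\in[h_1,h_2]$, and
$$\mathcal Q\big(g_1+g_2(\cdot-h_1)\big)\ne\mathcal Q\big(g_1+g_2(\cdot-h_2)\big).$$
\end{lemma}

\begin{proof}
Take a non-zero function $0\le g\in C^\infty(\mathbb T)$ that vanishes on an open interval $I$, and let $\Phi$ be its extension. Locally uniformly for $x\in I$, as $y\to0$,
\begin{equation}\label{b}
y\Phi_y=y^\sigma(b(x)+o(1)),\quad y\Phi_x=o(y^\sigma),\quad
b(x)=c\int_\R\frac{g(t)\,dt}{|x-t|^{1+\sigma}},
\end{equation}
with $c>0$. As $b$ is strictly convex, we can choose $h_1<h_2$ in $I$ with $b(h_1)\ne b(h_2)$.

Fix an integer $k>\sigma$ and a non-zero $\omega\in C_c^\infty(-1,1)$. Let $W=P(\cdot,y)*\omega^{(k)}$ in $\R^2_+$. Then $y|\nabla W|\le Cy^\tau$ and, after $k$ integrations by parts,
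$$y|\nabla W|\le Cy^\sigma|(x,y)|^{-1-\sigma-k}\quad\text{for }|(x,y)|\ge2 .$$
For small $\lambda$ let $g_2$ be the periodization of $\omega^{(k)}(x/\lambda)$. The extension of $g_2(\cdot-h)$ is
$$\Psi(x,y)=\sum_{j\in\mathbb Z}W\Big(\frac{x-h-j}\lambda,\frac y\lambda\Big).$$
The coefficient of $t$ in the polynomial $\mathcal Q(tg+g_2(\cdot-h))$ is
$$\Gamma(h)=3\int y^2\Big(\Phi_y\big((p-1)\Psi_y^2+\Psi_x^2\big)+2\Phi_x\Psi_x\Psi_y\Big)dx\,dy .$$
The complement of a fixed neighborhood of $(h,0)$ contributes $O(\lambda^{2+2k})$ to this integral. Inside the neighborhood, the terms with $j\ne0$ contribute $O(\lambda^{1+k})$. For the remaining term we rescale and use \eqref{b} and dominated convergence. This gives
$$\lim_{\lambda\to0}\lambda^{-1-\sigma}\Gamma(h)=3b(h)\int_{\R^2_+}y^{1+\sigma}\big((p-1)W_y^2+W_x^2\big)dx\,dy ,$$
where the integral is finite and positive. So $\Gamma(h_1)\ne\Gamma(h_2)$ for small $\lambda$, and we may take $g_1=tg$ for a suitable $t$.
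\end{proof}

\noindent{\bf Proof of Theorem D.}

\emph{Step 1: periodic solutions.} Let $g\in C^\infty(\mathbb T)$ and let $\ep$ be small. Solve the equation for $u=y^\alpha e^w$ in $\mathbb T\times(\beta,1/\beta)$, with $w=\ep g$ at $y=\beta$ and $w=0$ at $y=1/\beta$. The energy is coercive by the one-dimensional Hardy inequality, and Lemma \ref{comp} holds on the cylinder with the same proof.

Comparison with multiples of $y^\alpha$ gives $|w|\le C\ep$. Since $\mathcal Ly^\tau=\tau(\tau-\sigma)y^\tau$, formula \eqref{lin} shows that $\ep(g\pm Ky^\tau)$ are upper and lower barriers in $\{y<1\}$, for large $K$ and small $\ep$. Letting $\beta\to0$ along a sequence, we obtain a solution in $\mathcal C$ with
$$|w|\le C\ep,\qquad|w-\ep g|\le K\ep y^\tau .$$
By Lemma \ref{local} and interpolation, $\zeta$ is uniformly small. So, in each rescaled Whitney ball $B$, $w$ solves a uniformly elliptic linear equation with H\"older coefficients and no zero order term. By the Schauder estimates, $y|\nabla w|+y^2|D^2w|\le C\osc_Bw$ at the center of $B$.

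In particular, the oscillation of $w$ on the circle $\{y=t\}$ is at most $C\ep/t$. Compare $u$ in $\{y>t\}$ with multiples of the supersolution $y^{\alpha+\eta}$ and the subsolution $y^{\alpha-\eta}$, and let $\eta\to0$. It follows that $\osc_{\{y>t\}}w\le C\ep/t$. Thus $w$ tends to a constant $\ell$ as $y\to\infty$, and
\begin{equation}\label{zeta}
|\zeta|\le C\ep\min\{y^\tau,1/y\}.
\end{equation}
By \eqref{lin}, $w/\ep\to\Phi=P*g$ in $C^1_{loc}$ as $\ep\to0$.

\smallskip
\emph{Step 2: expansion of $\ell$.} Let $r_0$ be the value of $R$ at $\xi=\e$, and put $F(s)=\int_0^se^{r_0t}dt$. By \eqref{divJ} and \eqref{XER},
$$\dv J_F=F'(w)(R-r_0)E=\frac{p\alpha(1-\alpha)}{\sigma y}F'(w)\Big(\frac H2-G\Big).$$
With $\zeta=(\zeta_1,\zeta_2)=y\nabla w/\alpha$, Taylor's formula gives
$$\frac H2-G=\frac{p-2}{12}\,\zeta_2\big((p-1)\zeta_2^2+3\zeta_1^2\big)+O(|\zeta|^4).$$
Integrate over the cylinder. By \eqref{zeta} and dominated convergence,
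\begin{equation}\label{exp}
F(\ell)=\int_{\mathbb T}F(\ep g)\,dx+\frac{p(p-2)(1-\alpha)}{12\sigma\alpha^2}\,\ep^3\mathcal Q(g)+o(\ep^3).
\end{equation}

\smallskip
\emph{Step 3: conclusion.} Apply Step 1 to $g^h=g_1+g_2(\cdot-h)$, $h\in[h_1,h_2]$, with $g_1,g_2$ as in Lemma \ref{cubic}. Denote the solutions by $w^h$ and their limits at infinity by $\ell(h)$. On the truncated cylinders, Lemma \ref{comp} gives $|w^h-w^{h'}|\le\ep\|g^h-g^{h'}\|_\infty$. So one sequence $\beta\to0$ can be used for all $h$, and $\ell(h)$ is continuous.

The integral in \eqref{exp} does not depend on $h$, because the supports are disjoint. Since $p\ne2$, we can fix $\ep$ such that $\ell(h_1)\ne\ell(h_2)$. Then the values $\ell(h)$ fill a non-degenerate interval $I$.

Let $w_1,w_2$ be solutions with data $\ep g_1,\ep g_2$, and let $\ell_1,\ell_2$ be their limits. For $c\in\R$ write
$$T_n[w]=T\big(y^\alpha e^{c+w(nx,ny)}\big),\qquad\nu(c)=T(e^cy^\alpha).$$
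We claim that
$$T_n[w^h]+T_n[0]=T_n[w_1]+T_n[w_2(\cdot-h,\cdot)].$$
By locality, this holds outside the support of $g_1(n\,\cdot)$, and also outside the support of $g_2(n\cdot{}-h)$. These two open sets cover the boundary, which proves the claim. Letting $n\to\infty$ and using the continuity of $T$,
$$\nu(c+\ell(h))+\nu(c)=\nu(c+\ell_1)+\nu(c+\ell_2).$$
Only the first term involves $h$. Hence $\nu$ is constant on $c+I$ for every $c\in\R$, and therefore it is constant on $\R$. \qed

\begin{thebibliography}{99}

\bibitem{ALV} M. Akman, J. Lewis and A. Vogel, \emph{On a theorem of Wolff revisited}, arXiv:2002.04677.

\bibitem{AH} W. Allegretto and Y. X. Huang, \emph{A Picone's identity for the $p$-Laplacian and applications}, Nonlinear Anal. 32 (1998).

\bibitem{BBV} M.-F. Bidaut-V\'eron, R. Borghol and L. V\'eron, \emph{Boundary Harnack inequality and a priori estimates of singular solutions of quasilinear elliptic equations}, Calc. Var. Partial Differential Equations 27 (2006).

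\bibitem{CS} L. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007).

\bibitem{Ca} A. P. Calder\'on, \emph{On the behaviour of harmonic functions at the boundary}, Trans. Amer. Math. Soc. 68 (1950).

\bibitem{CM} A. Cianchi and V. G. Maz'ya, \emph{Second-order two-sided estimates in nonlinear elliptic problems}, Arch. Ration. Mech. Anal. 229 (2018); arXiv:1703.07446.

\bibitem{DS} L. Damascelli and B. Sciunzi, \emph{Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations}, J. Differential Equations 206 (2004).

\bibitem{DiS} J. I. D\'{\i}az and J. E. Sa\'a, \emph{Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires}, C. R. Acad. Sci. Paris 305 (1987).

\bibitem{DB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983).

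\bibitem{Dy} E. B. Dynkin, \emph{Superdiffusions and positive solutions of nonlinear partial differential equations}, Amer. Math. Soc., 2004.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{FGMS} E. Fabes, N. Garofalo, S. Mar\'{\i}n-Malave and S. Salsa, \emph{Fatou theorems for some nonlinear elliptic equations}, Rev. Mat. Iberoamericana 4 (1988).

\bibitem{GkV} K. T. Gkikas and L. V\'eron, \emph{Boundary singularities of solutions of semilinear elliptic equations with critical Hardy potentials}, arXiv:1410.1176.

\bibitem{GmV} A. Gmira and L. V\'eron, \emph{Boundary singularities of solutions of some nonlinear elliptic equations}, Duke Math. J. 64 (1991).

\bibitem{LP} P. D. Lamberti and Y. Pinchover, \emph{$L^p$ Hardy inequality on $C^{1,\gamma}$ domains}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 19 (2019).

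\bibitem{Le} J. L. Lewis, \emph{Note on a theorem of Wolff}, in: Holomorphic functions and moduli, Vol. I, Springer, 1988.

\bibitem{LN} J. L. Lewis and K. Nystr\"om, \emph{Boundary behaviour for $p$ harmonic functions in Lipschitz and starlike Lipschitz ring domains}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).

\bibitem{LMW} J. G. Llorente, J. J. Manfredi and J.-M. Wu, \emph{$p$-harmonic measure is not additive on null sets}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005).

\bibitem{MW} J. J. Manfredi and A. Weitsman, \emph{On the Fatou theorem for $p$-harmonic functions}, Comm. Partial Differential Equations 13 (1988).

\bibitem{Ma} M. Marcus, \emph{Complete classification of the positive solutions of $-\Delta u+u^q=0$}, J. Anal. Math. 117 (2012).

\bibitem{MMP} M. Marcus, V. J. Mizel and Y. Pinchover, \emph{On the best constant for Hardy's inequality in $\R^n$}, Trans. Amer. Math. Soc. 350 (1998).

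\bibitem{MM} M. Marcus and V. Moroz, \emph{Moderate solutions of semilinear elliptic equations with Hardy potential under minimal restrictions on the potential}, arXiv:1603.09265.

\bibitem{MN} M. Marcus and P.-T. Nguyen, \emph{Moderate solutions of semilinear elliptic equations with Hardy potential}, arXiv:1407.3572.

\bibitem{MS} M. Marcus and I. Shafrir, \emph{An eigenvalue problem related to Hardy's $L^p$ inequality}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 29 (2000).

\bibitem{MV} M. Marcus and L. V\'eron, \emph{The boundary trace of positive solutions of semilinear elliptic equations: the subcritical case}, Arch. Ration. Mech. Anal. 144 (1998).

\bibitem{PV} A. Porretta and L. V\'eron, \emph{Separable $p$-harmonic functions in a cone and related quasilinear equations on manifolds}, J. Eur. Math. Soc. 11 (2009).

\bibitem{Se} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. 111 (1964).

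\bibitem{To} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984).

\bibitem{Va} A. Vasseur, \emph{Strong traces for solutions of multidimensional scalar conservation laws}, Arch. Ration. Mech. Anal. 160 (2001).

\bibitem{Vz} J. L. V\'azquez, \emph{An a priori interior estimate for the solutions of a nonlinear problem representing weak diffusion}, Nonlinear Anal. 5 (1981).

\bibitem{Wo} T. H. Wolff, \emph{Gap series constructions for the $p$-Laplacian}, J. Anal. Math. 102 (2007).

\end{thebibliography}

\end{document}
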